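\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\VVl}{\mathbb V_{\lambda}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\hg}{{\mathcal H}_g}
\newcommand{\hy}{{\mathcal H}_3}
\newcommand{\e}{\varepsilon}
\newcommand{\eul}{e_c(\hy,\VVl)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Local systems on the moduli of hyperelliptic curves]
{The Euler characteristic of local systems\\ on the moduli of hyperelliptic
curves\\ from three regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bini and van der Geer for the Euler
characteristic of the local system $\VVl$ on the moduli space of hyperelliptic
curves of genus $3$. By rotating branch points we show that, in every genus,
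this number is a combination of three eigenvalue multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hg$ denote the moduli stack of complex hyperelliptic curves of genus
$g\geq 2$. The first cohomology groups of the curves form a symplectic local
system on $\hg$. A partition $\lambda$ with at most $g$ parts determines an
irreducible representation of $\mathrm{Sp}(2g)$, and hence a local system
$\VVl$. We are interested in
$$
e_c(\hg,\VVl)=\sum_p(-1)^p\dim H^p_c(\hg,\VVl).
$$
Getzler \cite{get} determined these numbers for $g=2$, and Bini and van der Geer
\cite{bg} did so for $g=3$. Both papers stratify the moduli space by automorphism
group and find the Euler number of each stratum. Gorsky \cite{gor} treated the
equivalent problem for pointed curves in every genus. He replaces the list of
groups by nine cases for a single automorphism, each weighted by an orbifold
Euler characteristic, and he reports agreement with \cite{bg} for up to $30$
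marked points.

Here we prove directly that, for $|\lambda|$ even,
\begin{equation}\label{intro}
e_c(\hg,\VVl)=m_{2g+1}-\tfrac12\,(m_{2g}+m_{2g+2}).
\end{equation}
The number $m_k$ comes from the curve whose branch points in $\CC^*$ form a
regular $k$-gon: it is the multiplicity of the eigenvalue $(-1)^{k-1}$ of the
rotation of this polygon, acting on the fibre of $\VVl$. The proof has three
steps. Marking two points $0,\infty$ on the line doubles the Euler
characteristic. Branch sets that meet more than one circle $|x|=r$ contribute
nothing, because one circle can be turned against the others. The remaining
branch sets are parametrized by open simplices centred at the regular polygons.

This argument needs no list of automorphism groups or of automorphisms, and no
previously known Euler number, ordinary or orbifold, of a moduli space. In
Section~\ref{calc} we obtain the formula of \cite{bg} by writing out
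\eqref{intro} for $g=3$. In Section~\ref{remarks} we also recover the fact that
its coefficients are the Euler numbers of the strata.

The closest earlier work is \cite{gor}. If the $m_k$ are expanded as averages of
traces, Gorsky's coefficients appear, so our contribution is the proof and the
closed form, not the values. Similar short sums over cyclic groups occur for
Milnor fibres of discriminants in the work of Denham and Lemire \cite{dl}, who
find them by M\"obius inversion. Passing to a maximal torus, discarding circle
orbits and describing points on a circle by their gaps are all standard devices.

We write $\e_n=e^{2\pi i/n}$, and $\mu_n$ for the group generated by $\e_n$.

\section{Branch sets of hyperelliptic curves}

We use integration with respect to the Euler characteristic \cite{viro,scha}. For
a semialgebraic set $Z$, let $e_c(Z)$ be the alternating count of the open cells in
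a cell decomposition. If $\varphi$ is a constructible function on $Z$, put
$\int_Z\varphi=\sum_n n\,e_c(\varphi^{-1}(n))$. Two standard facts are needed.
Fubini's theorem says that an integral can be computed by first integrating over
the fibres of a semialgebraic map. Secondly, for $Z$ locally compact, the
compactly supported Euler characteristic of a constructible sheaf is the integral
of the dimension of its stalks. All our orbit spaces are varieties or quotients
by compact groups, and so are semialgebraic \cite[Ch.~10]{vdd}.

Suppose that a finite group $\Gamma$ acts on a locally compact $Z$ and on a
finite-dimensional rational vector space $V$. The second fact, applied to the
invariant direct image on $Z/\Gamma$ of the constant sheaf $V$, gives
\begin{equation}\label{finite}
\int_{Z/\Gamma}\dim V^{\Gamma_z}
=\sum_p(-1)^p\dim\bigl(H^p_c(Z,\QQ)\otimes V\bigr)^{\Gamma},
\end{equation}
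where $\Gamma_z$ is the stabilizer of $z$.

Let $X$ be the affine variety of subsets $B\subset\PP^1$ with $2g+2$ elements,
and let $C_B$ be the double cover branched along $B$. The group
$G=\mathrm{PGL}(2,\CC)$ acts on $X$, and $X/G$ is the coarse space of $\hg$. The
stabilizer $G_B$ is the quotient of $\mathrm{Aut}(C_B)$ by the hyperelliptic
involution.

Fix a rational local system $\VV$ of finite rank on $\hg$ on which this involution
acts trivially, for instance $\VVl$ with $|\lambda|$ even. Its fibres $V_B$ at the
curves $C_B$ form a $G$-equivariant local system on $X$. In particular:
\begin{itemize}
\item[$(*)$] if a finite subgroup $\Gamma\subset G$ fixes every point of a connected
set $Z\subset X$, then $\dim V_B^{\Gamma}$ is constant for $B\in Z$.
\end{itemize}
Indeed, the $\Gamma$-invariants form a local system on $Z$. The direct image of
$\VV$ on the coarse space has the same compactly supported cohomology as $\VV$,
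and its stalks are the $V_B^{G_B}$. Hence
\begin{equation}\label{coarse}
e_c(\hg,\VV)=\int_{X/G}\dim V_B^{G_B}.
\end{equation}

Let $T\cong\CC^*$ be the subgroup of $G$ consisting of the maps $x\mapsto tx$. Each
stabilizer $T_B$ is a group of rotations $\mu_d$. Set
$$
\varphi(B)=\dim V_B^{T_B}.
$$
By $(*)$, this is a constructible function on $X/T$.

\begin{proposition}\label{torus}
We have $\int_{X/T}\varphi=2\,e_c(\hg,\VV)$.
\end{proposition}

\begin{proof}
The map $\gamma\mapsto(\gamma^{-1}0,\gamma^{-1}\infty)$ identifies $T\backslash G$
with the space $Q$ of ordered pairs of distinct points of $\PP^1$. The fibre of
$X/T\to X/G$ over the class of $B$ is therefore $Q/G_B$, and
$\gamma^{-1}T_{\gamma B}\gamma$ is the stabilizer in $G_B$ of the pair
corresponding to $\gamma$. Since $Q$ is a bundle of affine lines over $\PP^1$, the
group $H^p_c(Q,\QQ)$ is $\QQ$ for $p=2,4$ and zero otherwise. The connected group
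$G$ acts trivially on it. By \eqref{finite}, the integral of $\varphi$ over the
fibre is $2\dim V_B^{G_B}$. Now apply Fubini's theorem and \eqref{coarse}.
\end{proof}

\section{The stratification of $X/T$}

Call $B$ \emph{round} if all points of $B\cap\CC^*$ have the same absolute value.

\begin{proposition}\label{nonround}
The sets that are not round contribute $0$ to $\int_{X/T}\varphi$.
\end{proposition}

\begin{proof}
Scale $B$ so that the least absolute value of a point of $B\cap\CC^*$ is $1$. This
selects one $S^1$-orbit in each $T$-orbit. The locus in question is thus the
disjoint union of the $Z_n/S^1$, where $Z_n$ consists of the scaled sets that are
not round and have exactly $n$ points on the unit circle.

The torus $K=S^1\times S^1$ acts continuously on $Z_n$: the first factor rotates
the $n$ points on the unit circle, and the second rotates all the other points. The
diagonal is the original $S^1$. Each factor moves a non-empty finite subset of
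$\CC^*$, so the stabilizers $K_B$ are finite. Hence every fibre of
$Z_n/S^1\to Z_n/K$ is a circle $K/(S^1\cdot K_B)$. As $K$ is abelian, the group
$T_B=K_B\cap S^1$ is constant along a $K$-orbit, and by $(*)$ so is $\varphi$. A
circle has Euler number $0$, and Fubini's theorem gives the result.
\end{proof}

The round sets fall into four strata, according to $E=B\cap\{0,\infty\}$.

\begin{proposition}\label{round}
Fix $E\subseteq\{0,\infty\}$ and put $k=2g+2-\#E$. The corresponding stratum
contributes $(-1)^{k-1}m_k$ to $\int_{X/T}\varphi$, where $m_k$ is the multiplicity
of $(-1)^{k-1}$ as an eigenvalue of $x\mapsto\e_kx$ on $V_{E\cup\mu_k}$.
\end{proposition}

\begin{proof}
Up to rotation, $k$ points on a circle are determined by the cyclic sequence of
angles between neighbours. So the stratum is $\Delta/\mu_k$, where
$$
\Delta=\{\theta\in\mathbb R^k:\ \theta_j>0,\ \theta_1+\dots+\theta_k=2\pi\}
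$$
and $\e_k$ shifts the coordinates cyclically by one place. If $\theta$ has stabilizer
$\mu_d$, then a corresponding set $B$ has $T_B=\mu_d$. The segment from $\theta$ to
the barycentre of $\Delta$ deforms $B$ into $E\cup\mu_k$ through $\mu_d$-invariant
sets. Hence $\varphi(B)=\dim V_{E\cup\mu_k}^{\mu_d}$ by $(*)$, and the contribution
is given by \eqref{finite} with $Z=\Delta$, $\Gamma=\mu_k$ and $V=V_{E\cup\mu_k}$.
The only non-zero compactly supported cohomology group of the open simplex is
$H_c^{k-1}(\Delta,\QQ)=\QQ$. On it, a $k$-cycle of the coordinates acts by its sign
$(-1)^{k-1}$.
\end{proof}

The cases $E=\{0\}$ and $E=\{\infty\}$ give the same number $m_{2g+1}$, since
$x\mapsto1/x$ exchanges them and inverts the rotation.

\section{The calculation of $\eul$}\label{calc}

The three propositions give $2\,e_c(\hg,\VV)=-m_{2g+2}+2m_{2g+1}-m_{2g}$. We have
proved the following.

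\begin{theorem}\label{three}
Let $g\geq2$, and let $\VV$ be a rational local system of finite rank on $\hg$ on
which the hyperelliptic involution acts trivially. For $k=2g$, $2g+1$, $2g+2$
respectively, let $\sigma_k$ be a lift of $x\mapsto\e_kx$ to the curve
$$
y^2=x(x^{2g}-1),\qquad y^2=x^{2g+1}-1,\qquad y^2=x^{2g+2}-1,
$$
and let $m_k$ be the multiplicity of the eigenvalue $(-1)^{k-1}$ of $\sigma_k$ on the
fibre of $\VV$ at that curve. Then
$$
e_c(\hg,\VV)=m_{2g+1}-\tfrac12\,(m_{2g}+m_{2g+2}).
$$
\end{theorem}

From now on $g=3$. Let $J_\lambda(x_1,x_2,x_3)$ be the character of the
representation $\lambda$ of $\mathrm{Sp}(6)$ at an element with eigenvalues
$x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$. It is given as a determinant in
\cite[Prop.~24.22]{fh}. Table~1 lists the integers $e_s$ and the multisets $Y_s$ of
pairs $(a,\xi)$ from Tables 2 and 3 of \cite{bg}. An exponent on a pair is its
multiplicity.\footnote{We correct the labels in Table 3 of the arXiv version of
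\cite{bg}, where $Y_{10}$ and $Y_{11}$ are interchanged and the row $Y_9$ appears a
second time with the label $Y_{11}$. The group called $G_s$ there has order $4\#Y_s$.}
$$
\begin{array}{|r|r|l|}\hline
s&e_s&Y_s\\ \hline
1&-1&(1,1)\\
2&2&(1,1),\ (i,1)\\
3&1&(1,1),\ (i,1)^3\\
4&1&(1,1),\ (i,i)\\
5&-2&(1,1),\ (i,1)^5,\ (\e_8,1),\ (\e_8^3,1)\\
6&-2&(1,1),\ (i,1),\ (i,i)^2\\
7&-2&(1,1),\ (i,1)^3,\ (\e_6,1),\ (\e_3,1)\\
8&1&(1,1),\ (i,1)^5,\ (i,i)^4,\ (\e_8,1),\ (\e_8^3,1),\
 (\e_{16}^r,i)\ \text{for } r=1,3,5,7\\
9&1&(1,1),\ (i,1)^9,\ (\e_6,1)^4,\ (\e_3,1)^4,\ (\e_8,1)^3,\ (\e_8^3,1)^3\\
10&1&(1,1),\ (i,1)^3,\ (i,i)^4,\ (\e_6,1),\ (\e_3,1),\ (\e_{12},i),\ (\e_{12}^5,i)\\
11&1&(\e_{14}^r,\e_{14}^{3r})\ \text{for } 0\leq r\leq6\\ \hline
\end{array}
$$
\centerline{{\sc Table 1:} The Numbers $e_s$ and the Multisets $Y_s$}
\medskip

\begin{theorem}[Bini--van der Geer]\label{main}
For every $\lambda=\{\lambda_1\geq\lambda_2\geq\lambda_3\geq0\}$,
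$$
\eul=\sum_{s=1}^{11}\frac{e_s}{4\#Y_s}\sum_{(\pm a,\pm\xi)\in Y_s}
J_\lambda(a^2\xi,a^{-2}\xi,\xi),
$$
where in the inner sum each $(a,\xi)\in Y_s$ is replaced by the four pairs
$(\pm a,\pm\xi)$.
\end{theorem}

\begin{proof}
If $|\lambda|$ is odd, both sides vanish: the hyperelliptic involution acts on $\VVl$
by $-1$, and the terms with $\xi$ and $-\xi$ cancel.

Let $|\lambda|$ be even. Then $J_\lambda$ is unchanged when we permute its
arguments, invert some of them, or negate all three. Up to these operations, every
triple we meet is of one of eight \emph{types}:
$$
\begin{array}{rlrl}
1:&(1,1,1), &\qquad 4:&(i,-i,1),\\
2:&(-1,-1,1), & 6:&(\e_{12},\e_{12}^3,\e_{12}^5),\\
2':&(i,i,i), & 7:&(\e_7,\e_7^2,\e_7^3),\\
3:&(\e_3,\e_3^{-1},1), & 8:&(\e_8,\e_8^2,\e_8^3).
\end{array}
$$
Write $j_t$ for the value of $J_\lambda$ on type $t$. Take $\sigma_k(x,y)=(\e_kx,y)$
for $k=7,8$, and $\sigma_6(x,y)=(\e_6x,\e_{12}y)$. The eigenvalues of $\sigma_k$ on
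the holomorphic differentials $dx/y$, $x\,dx/y$, $x^2dx/y$ form the triple of type
$k$, and the other eigenvalues on $H^1$ are their inverses. The powers $\sigma_k^r$,
$0\leq r<k$, have types
$$
1,6,3,2',3,6;\qquad 1,7,7,7,7,7,7;\qquad 1,8,4,8,2,8,4,8
$$
for $k=6,7,8$. Since $m_k=\frac1k\sum_r(-1)^{(k-1)r}\,\mathrm{Tr}(\sigma_k^r)$, we get
$$
m_6=\frac{j_1-j_{2'}+2j_3-2j_6}{6},\quad m_7=\frac{j_1+6j_7}{7},\quad
m_8=\frac{j_1+j_2+2j_4-4j_8}{8}.
$$
Theorem~\ref{three} now reads
\begin{equation}\label{eight}
\eul=-\frac{j_1}{336}-\frac{j_2}{16}+\frac{j_{2'}}{12}-\frac{j_3}{6}-\frac{j_4}{8}
+\frac{j_6}{6}+\frac{6j_7}{7}+\frac{j_8}{4}.
\end{equation}

On the right side of the statement, the four pairs $(\pm a,\pm\xi)$ give equal terms.
So the coefficient of $j_t$ is $\sum_se_sn_{s,t}/\#Y_s$, where $n_{s,t}$ counts the
pairs in $Y_s$ for which $(a^2\xi,a^{-2}\xi,\xi)$ has type $t$. Table~2 gives the
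$n_{s,t}$, with these coefficients in its last column. They agree with \eqref{eight}.
\end{proof}
$$
\begin{array}{|c|rrrrrrrrrrr|r|}\hline
s&1&2&3&4&5&6&7&8&9&10&11&\\
e_s&-1&2&1&1&-2&-2&-2&1&1&1&1&\\
\#Y_s&1&2&4&2&8&4&6&16&24&12&7&\\ \hline
t=1&1&1&1&1&1&1&1&1&1&1&1&-1/336\\
t=2&0&1&3&0&5&1&3&5&9&3&0&-1/16\\
t=2'&0&0&0&1&0&2&0&4&0&4&0&1/12\\
t=3&0&0&0&0&0&0&2&0&8&2&0&-1/6\\
t=4&0&0&0&0&2&0&0&2&6&0&0&-1/8\\
t=6&0&0&0&0&0&0&0&0&0&2&0&1/6\\
t=7&0&0&0&0&0&0&0&0&0&0&6&6/7\\
t=8&0&0&0&0&0&0&0&4&0&0&0&1/4\\ \hline
\end{array}
$$
\centerline{{\sc Table 2:} The Numbers $n_{s,t}$ and their Weighted Sums}
\medskip

For example, $(m_6,m_7,m_8)$ equals $(4,3,4)$ for $\lambda=(2,0,0)$ and
$(504,429,388)$ for $\lambda=(10,0,0)$. The Euler characteristics are $-1$ and $-17$,
as in Table~4 of \cite{bg}.

\section{Some remarks on the Euler numbers of the strata}\label{remarks}

In \cite{bg} the integers $e_s$ arise as the Euler numbers of the strata of curves
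with a given automorphism group. The proof above does not use this, but we can now
deduce it without knowing how the strata meet.

To name the strata we recall the classification of automorphism groups (see
\cite[\S3]{lr}). The space $X/G$ is the disjoint union of eleven strata $\Sigma_s$,
where $\Sigma_s$ consists of the curves that have a model $y^2=f(x)$ as in Table~3
with $G_B$ exactly $R_s$. Here $D_n$ is the group of order $2n$ generated by $\mu_n$
and $x\mapsto1/x$, and $\mathfrak S_4$ is the rotation group of the cube with vertex
set $B$. In the last two columns we count the Klein four-subgroups of $R_s$: there are
$\kappa_s$ that act freely on $B$ and $\kappa'_s$ that do not.
$$
\begin{array}{|r|c|l|c|c|}\hline
s&R_s&f(x)&\kappa_s&\kappa'_s\\ \hline
1&1&\text{squarefree of degree } 8&0&0\\
2&\mu_2&x^8+ax^6+bx^4+cx^2+1&0&0\\
3&D_2&(x^4+ax^2+1)(x^4+bx^2+1)&1&0\\
4&\mu_2&x(x^6+ax^4+bx^2+1)&0&0\\
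5&D_4&x^8+ax^4+1&2&0\\
6&D_2&(x^4-1)(x^4+ax^2+1)&0&1\\
7&D_3&x(x^6+ax^3+1)&0&0\\
8&D_8&x^8-1&2&2\\
9&\mathfrak S_4&x^8+14x^4+1&4&0\\
10&D_6&x(x^6-1)&0&3\\
11&\mu_7&x^7-1&0&0\\ \hline
\end{array}
$$
\centerline{{\sc Table 3:} The Strata $\Sigma_s$}
\medskip

\begin{proposition}
For every $s$ we have $e_c(\Sigma_s)=e_s$.
\end{proposition}

\begin{proof}
Put $w_s=e_c(\Sigma_s)/\#R_s$. An element of order $d>1$ in $G_B$ is a rotation in a
suitable coordinate, which we choose so that $0\in B$ only if $\infty\in B$. Then $d$
divides $k=\#(B\cap\CC^*)$, and the curve is $y^2=h(x^d)$ if $k=7,8$ and
$y^2=xh(x^d)$ if $k=6$. So the element has a lift given by the same formula as a power
of $\sigma_k$. Its type is therefore $d$, except that an involution fixing branch
points has type $2'$. Counting elements in Table~3, we see that $R_s$ has $n_{s,t}$
elements of type $t$, and $\#R_s=\#Y_s$. Thus \eqref{coarse} gives
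$\eul=\sum_{s,t}w_sn_{s,t}\,j_t$ for $|\lambda|$ even.

The $J_\lambda$ with $|\lambda|$ even span the Laurent polynomials invariant under the
finite group of permutations, inversions and overall negation. Such polynomials take
arbitrary values on eight distinct orbits. We may therefore compare coefficients with
\eqref{eight}: the sums $\sum_sw_sn_{s,t}$ are the entries in the last column of
Table~2.

Two more equations come from the $D_2$-invariant branch sets. The group $D_2$ has
three orbits of length two on $\PP^1$, and its free orbits are parametrized by a
thrice-punctured sphere $U$, with $e_c(U)=-1$. An invariant set $B$ consists either of
two free orbits, or of one free orbit and two short ones. These two families have
Euler numbers $\frac12(e_c(U)^2-e_c(U))=1$ and $3e_c(U)=-3$. All Klein four-subgroups
of $G$ are conjugate, with normalizer of order $24$. So the two families cover a point
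of $\Sigma_s$ exactly $24\kappa_s/\#R_s$ and $24\kappa'_s/\#R_s$ times, and Fubini's
theorem gives
$$
w_3+2w_5+2w_8+4w_9=\tfrac1{24},\qquad w_6+2w_8+3w_{10}=-\tfrac18.
$$

The strata $\Sigma_8,\dots,\Sigma_{11}$ are points. The rows $t=3,4$ of Table~2 then
determine $w_7$ and $w_5$, the last two equations determine $w_3$ and $w_6$, and the
rows $t=2',2,1$ determine $w_4$, $w_2$ and $w_1$ in turn. The numbers $e_s/\#R_s$
satisfy all these equations, so they equal the $w_s$.
\end{proof}

The idea of finding Euler numbers of strata from linear equations of this kind was
used for non-hyperelliptic curves of genus $3$ by Bergstr\"om and van der Geer
\cite{bvg}.

\end{document}
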